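\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[A short proof of second-order regularity]{A short proof of global second-order regularity for parabolic equations with variable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora and Shmarev proved that the Dirichlet problem for
\[
u_t-\dv\left(|\nabla u|^{p(x,t)-2}\nabla u\right)=f(x,t)+F(x,t,u,\nabla u)
\]
in a bounded convex or $C^2$ domain $\Omega\subset\R^N$, with Lipschitz $p$, square integrable $f$ and an initial datum of finite energy, has a strong solution such that
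\[
|\nabla u|^{p-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N,\qquad |\nabla u|^{2(p-1)+r}\in L^1(\Omega\times(0,T))\quad\text{for }0<r<\tfrac{4}{N+2}.
\]
We give a short proof of this theorem. It combines time discretization with one stationary estimate for the flux, and needs no classical solutions, no H\"older estimates and no smoothing of the data. The same argument lowers the bound on $p$ from $\frac{2(N+1)}{N+2}$ to $\frac{2N}{N+2}$ and allows every $r<\frac2N\min p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain which is convex or of class $C^2$, and let $z=(x,t)$ range over $Q_T=\Omega\times(0,T)$. The subject of this paper is the problem
\begin{equation}\label{eq:main}
\begin{split}
& u_t-\dv\left(|\nabla u|^{p(z)-2}\nabla u\right)=f(z)+F(z,u,\nabla u)\quad\text{in }Q_T,\\
& u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega,
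\end{split}
\end{equation}
with a Lipschitz exponent $p$. The model source is
\begin{equation}\label{eq:source}
F(z,u,\nabla u)=a(z)|u|^{q(z)-2}u+|\nabla u|^{s(z)-2}\,\vec c(z)\cdot\nabla u .
\end{equation}
Arora and Shmarev \cite[Theorems 2.1--2.3]{AS24} proved that if $\min p>\frac{2(N+1)}{N+2}$, $f\in L^2(Q_T)$, $u_0$ has finite energy, and $q$, $s$ obey suitable upper bounds, then \eqref{eq:main} has a solution with
\begin{equation}\label{eq:goal}
\begin{gathered}
u_t\in L^2(Q_T),\qquad |\nabla u|^{p(z)-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N,\\
|\nabla u|^{p(z)}\in L^\infty(0,T;L^1(\Omega)),\qquad |\nabla u|^{2(p(z)-1)+r}\in L^1(Q_T)\quad\text{for }0<r<\tfrac4{N+2}.
\end{gathered}
\end{equation}
Our objective is a short proof of this theorem by classical tools.

For constant $p>1$ and $F=0$, the regularity of the flux in \eqref{eq:goal} is due to Cianchi and Maz'ya \cite{CM20}. They first estimate $u_t$ and then apply their elliptic theorem \cite{CM18} at each instant. Guarnotta and Mosconi \cite{GM} traced the elliptic estimate to an inequality for products of symmetric matrices; see \cite{ACCFM} for global anisotropic estimates. When $p$ varies, differentiation in $x$ and in $t$ produces logarithmic terms which the energy does not control, so the estimate of $u_t$ is no longer separate from the elliptic one. The idea of absorbing these terms by an interpolation inequality, with a constant depending on the $L^2(\Omega)$ norm of the solution, comes from \cite{AS21,AS23}.

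The proof in \cite{AS24} works with classical solutions of regularized parabolic problems. These are produced by the Leray--Schauder principle, Schauder theory, and the $L^\infty$ and gradient H\"older estimates of \cite{DZZ}. The proof also imports a weighted interpolation inequality for the Hessian from \cite{AS23}, and then takes three successive limits: in the data, in the flux, and in the domain. The approach was extended to more integrable data and to double-phase fluxes in \cite{AS25,AS25b,AS26}. The latest of these papers still relies on classical solutions and on the bound $\frac{2(N+1)}{N+2}$.

We discretize time, following Rothe \cite{Rothe}, and express the estimates through the flux $V=|\nabla v|^{p-2}\nabla v$ instead of the Hessian of $v$. This has three consequences.
\begin{itemize}
\item Only a stationary equation has to be regularized. After a two-sided cut-off of the flux, of the kind used in \cite{DFTW}, it is uniformly elliptic, and its elementary $W^{2,2}$ theory is all the regularity we need. Convex and $C^2$ domains are treated together.
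\item The weighted interpolation inequality is replaced by the identity $\int V\cdot\nabla v=-\int v\dv V$ and the inequalities of Sobolev and H\"older. One resulting bound absorbs the terms coming from $\nabla p$, from $p_t$ and from $F$.
\item Nonlinear limits are identified by Rellich's theorem for $V$, and the higher integrability in \eqref{eq:goal} follows at the end from H\"older's inequality.
\end{itemize}
No result of \cite{AS21,AS23,AS24} is used, and neither is the theory of variable exponent spaces. The proof also gives somewhat more than \eqref{eq:goal}, under weaker hypotheses. It does not give the approximation of $u$ by classical solutions, which is a feature of the construction in \cite{AS24} but is not asserted in its Theorems 2.1--2.3.

\section{Function spaces, assumptions, and main results}

\subsection{Function spaces}
We write $\|\cdot\|_{\gamma,D}$ for the norm of $L^\gamma(D)$, and $\gamma'=\gamma/(\gamma-1)$. For a vector field $V$, the matrix $DV$ has entries $D_jV^i$. Matrices carry the Frobenius norm. The space $\mathbf W_{p(\cdot)}(Q_T)$ consists of the functions $\phi\in L^2(Q_T)$ such that $\phi(\cdot,t)\in W_0^{1,1}(\Omega)$ for a.e.\ $t$ and $|\nabla\phi|^{p(z)}\in L^1(Q_T)$. Bounds for $\int|\nabla v|^p$ are equivalent to bounds for the Luxemburg norm of $\nabla v$ used in \cite{AS24}, and we work with the former.

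\subsection{Assumptions and main results}
Our hypotheses are
\begin{align}
& p:\overline Q_T\to[p^-,p^+]\ \text{ is Lipschitz with constant }L,\qquad \tfrac{2N}{N+2}<p^-\le p^+<\infty,\label{eq:p}\\
& F\in C^0(\overline Q_T\times\R\times\R^N),\qquad |F(z,w,\xi)|\le K(1+|w|+|\xi|)^{\sigma-1},\qquad 1<\sigma<p^-,\label{eq:F}\\
& f\in L^2(Q_T),\qquad u_0\in W_0^{1,1}(\Omega),\qquad |\nabla u_0|^{p(x,0)}\in L^1(\Omega).\label{eq:data}
\end{align}
By the \emph{data} we mean $N$, $\Omega$, $T$, $p^\pm$, $L$, $K$, $\sigma$, $\|f\|_{2,Q_T}$ and $\int_\Omega|\nabla u_0|^{p(x,0)}dx$. The flux is denoted by $\F(z,\xi)=|\xi|^{p(z)-2}\xi$.

\begin{definition}\label{def}
A strong solution of \eqref{eq:main} is a function $u\in C^0([0,T];L^2(\Omega))\cap\mathbf W_{p(\cdot)}(Q_T)$ such that $u_t\in L^2(Q_T)$, $u(\cdot,0)=u_0$, and
\begin{equation}\label{eq:def}
\int_{Q_T}\left(u_t\phi+\F(z,\nabla u)\cdot\nabla\phi-f\phi-F(z,u,\nabla u)\phi\right)dz=0\qquad\text{for all }\phi\in\mathbf W_{p(\cdot)}(Q_T).
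\end{equation}
\end{definition}

\begin{theorem}\label{th:1}
Let $\Omega$ be a bounded convex or $C^2$ domain, and assume \eqref{eq:p}--\eqref{eq:data}. Then \eqref{eq:main} has a strong solution $u$ with
\begin{equation}\label{eq:energy}
\sup_{(0,T)}\|u\|_{2,\Omega}+\operatorname*{ess\,sup}_{(0,T)}\int_\Omega|\nabla u|^{p(z)}dx+\|u_t\|_{2,Q_T}\le C,
\end{equation}
where $C$ depends only on the data. Moreover,
\begin{equation}\label{eq:higher}
\int_{Q_T}|\nabla u|^{2(p(z)-1)+\theta p(z)}\,dz\le C_\theta\qquad\text{for every }\theta\in(0,1)\text{ with }\theta\le\tfrac2N,
\end{equation}
where $C_\theta$ depends only on $\theta$ and the data.
\end{theorem}

\begin{theorem}\label{th:2}
The solution of Theorem \ref{th:1} satisfies $\F(z,\nabla u)\in L^2(0,T;W^{1,2}(\Omega))^N$, and the corresponding norm is bounded in terms of the data.
\end{theorem}

For convex $\Omega$, the constants depend on the domain only through its diameter and the radius of an inscribed ball.

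These statements contain Theorems 2.1--2.3 of \cite{AS24}. There the source is \eqref{eq:source} with continuous $a,\vec c,q,s$ on $\overline Q_T$, and the hypotheses include $1<q,s<p^-$. Hence \eqref{eq:F} holds with $\sigma=\max\{\max q,\max s\}$. The further restriction $\max q<1+p^-\frac{N+2}{2N}$ made there is not needed. If $0<r<\frac{2p^-}N$, then $\theta=r/p^-$ is admissible in \eqref{eq:higher}, and $|\nabla u|^{2(p-1)+r}\le1+|\nabla u|^{2(p-1)+\theta p}$. This covers the range in \eqref{eq:goal}, since $\frac{2p^-}N>\frac4{N+2}$.

\begin{remark}
In \cite{AS24} the space in Theorem \ref{th:2} is written $W^{1,2}(Q_T)^N$. Only spatial derivatives are estimated there, and the authors restate the result in the above form in \cite[Section 1]{AS26}. The time derivative cannot be included. Indeed, take $p=2$, $f=F=0$ and $u_0=\sum c_i\psi_i$, where $\psi_i$ are orthonormal Dirichlet eigenfunctions with eigenvalues $\lambda_i$, and $\sum\lambda_ic_i^2<\infty=\sum\lambda_i^2c_i^2$. Then $\|\nabla u_t\|^2_{2,Q_T}=\frac12\sum\lambda_i^2c_i^2(1-e^{-2\lambda_iT})=\infty$.
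\end{remark}

\subsection{Standard facts}
Put
\[
\rho=\min\{2,p^-\},\qquad\alpha=\min\{2,(p^+)'\},\qquad\beta=\rho'.
\]
Since $\rho>\frac{2N}{N+2}$, we can fix a finite $\ell>\beta$, with $\ell\le\frac{2N}{N-2}$ if $N\ge3$. Thus $1<\alpha\le2\le\beta<\ell$.

Let $D$ be a bounded Lipschitz domain. A function belongs to $W_0^{1,\rho}(D)$ if and only if its extension by zero belongs to $W^{1,\rho}(\R^N)$. The embedding $W_0^{1,\rho}(D)\subset L^2(D)$ is compact. Poincar\'e's inequality $\|v\|_{\gamma,D}\le\operatorname{diam}D\,\|\nabla v\|_{\gamma,D}$ holds for $v\in W^{1,1}_0(D)$ and $1\le\gamma<\infty$. In particular, $v\in W_0^{1,1}(D)$ and $|\nabla v|\in L^\rho(D)$ imply $v\in W_0^{1,\rho}(D)$; this applies to $u_0$. Sobolev's inequality
\begin{equation}\label{eq:sob}
\|V\|_{\ell,D}\le C\|V\|_{W^{1,2}(D)}
\end{equation}
holds with a constant that depends on $D$ only through the cone in its cone condition \cite[Theorem 4.12]{AF}. By these embeddings and the density of $C_0^\infty(D)$,
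\begin{equation}\label{eq:green}
\int_DV\cdot\nabla v\,dx=-\int_Dv\dv V\,dx\qquad\text{for }V\in W^{1,2}(D)^N,\quad v\in W_0^{1,\rho}(D).
\end{equation}
Finally, if $\partial D\in C^2$ and the trace of $V\in W^{1,2}(D)^N$ is normal to $\partial D$, then \cite[Theorem 3.1.1.1]{Gr}
\begin{equation}\label{eq:gris}
\int_D\tr\left((DV)^2\right)dx=\int_D(\dv V)^2dx-\int_{\partial D}H|V|^2dS.
\end{equation}
Here $H$ is the sum of the principal curvatures, with $H\ge0$ for convex $D$.

\subsection{Organization of the paper}
Sections \ref{sec:reg} and \ref{sec:flux} treat the stationary equation $v-h\dv\F(z,\nabla v)=b$ and lead to Proposition \ref{pro:stat}. Section \ref{sec:apriori} applies it at each time step, and Section \ref{sec:limit} lets the step tend to zero.

\section{Regularized problem}\label{sec:reg}

In this section and the next, $t\in[0,T]$ is a parameter. Unless stated otherwise, constants depend only on $N,\Omega,p^\pm,L$ and on the quantities shown as subscripts. We extend $p$ to $\R^{N+1}$, keeping its bounds and its Lipschitz constant \cite{McS}.

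\subsection{Properties of the regularized flux}
For $k\in\mathbb N$ set
\[
m_k(\tau)=\max\{1/k,\min\{\tau,k\}\},\qquad\F_k(z,\xi)=m_k(|\xi|)^{p(z)-2}\xi,
\]
and let $m_\infty(\tau)=\tau$, $\F_\infty=\F$. Observe that $|\F_k-\F|\le2k^{1-p^-}$ for $|\xi|\le k$.

\begin{lemma}\label{le:point}
Let $k\le\infty$, $m=m_k(|\xi|)$ and $V=\F_k(z,\xi)$. Then
\begin{gather}
|V|^\alpha\le1+V\cdot\xi,\qquad|\xi|^\rho\le1+V\cdot\xi,\qquad0\le V\cdot\xi\le1+|V|^\beta,\label{eq:point}\\
|V|^2\ln^2m\le C_\eta(1+|V|^2)^{1+\eta}\qquad\text{for every }\eta>0\text{ and }\xi\ne0.\label{eq:log}
\end{gather}
\end{lemma}

\begin{proof}
Note that $V\cdot\xi=|V||\xi|$. If $|\xi|\le1$, then $|\xi|\le m\le1$, so $|V|\le m^{\rho-1}\le1$ and all claims follow. If $|\xi|\ge1$, then $1\le m\le|\xi|$, so $|V|$ lies between $|\xi|$ and $|\xi|^{p-1}$. Hence $|\xi|^{\rho-1}\le|V|\le|\xi|^{\alpha'-1}$, that is, $|V|^{\alpha-1}\le|\xi|\le|V|^{\beta-1}$. This gives \eqref{eq:point}, and also $0\le\ln m\le(\beta-1)\ln|V|$, which gives \eqref{eq:log}.
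\end{proof}

Let $k<\infty$, and let $\chi$ be the indicator of $\{1/k<|\xi|<k\}$. The map $\xi\mapsto\F_k(z,\xi)$ is continuous, and off the spheres $|\xi|=k^{\pm1}$ its Jacobian is the symmetric matrix
\begin{equation}\label{eq:P}
P=m^{p-2}\left(I+(p-2)\chi\,\frac{\xi\otimes\xi}{|\xi|^2}\right).
\end{equation}
Each eigenvalue of $P$ equals $m^{p-2}$ or $(p-1)m^{p-2}$. So the eigenvalues lie between two positive constants depending on $k$, while their ratios never exceed $\Lambda=\max\{p^+-1,\frac1{p^--1}\}$. It follows that $\mathcal A(x,\xi)=\F_k((x,t),\xi)$ satisfies, for some $\lambda=\lambda_k>0$,
\begin{equation}\label{eq:unif}
\begin{gathered}
\mathcal A(x,0)=0,\qquad(\mathcal A(x,\xi)-\mathcal A(x,\zeta))\cdot(\xi-\zeta)\ge\lambda|\xi-\zeta|^2,\\
|\mathcal A(x,\xi)-\mathcal A(y,\zeta)|\le\lambda^{-1}\left(|\xi-\zeta|+|x-y||\xi|\right).
\end{gathered}
\end{equation}

\subsection{Solutions of the regularized problem}
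If $\partial\Omega\in C^2$, let $\Omega_k=\Omega$. Otherwise $\Omega$ is convex. In this case let $d_k$ be the mollification at scale $1/k$ of the convex function $d=\operatorname{dist}(\cdot,\Omega)$, and put $\Omega_k=\{d_k<2/k\}$. Since $|d_k-d|\le1/k$, this is a smooth convex domain with $\Omega\subset\Omega_k\subset\{d<3/k\}$. These convex domains contain a fixed ball and have bounded diameters, so they satisfy a common cone condition. In both cases, \eqref{eq:sob} holds in $\Omega_k$ uniformly in $k$.

\begin{lemma}\label{le:reg}
For $k<\infty$, $h>0$ and $b\in L^2(\Omega_k)$, the equation $v-h\dv\F_k(z,\nabla v)=b$ has a solution $v\in W^{2,2}(\Omega_k)\cap W_0^{1,2}(\Omega_k)$.
\end{lemma}

\begin{proof}
A weak solution is obtained by minimizing over $W_0^{1,2}(\Omega_k)$ the convex functional of quadratic growth
\[
\int_{\Omega_k}\left(h\int_0^{|\nabla v|}m_k(\tau)^{p-2}\tau\,d\tau+\frac12(v-b)^2\right)dx.
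\]
It satisfies $g:=\dv\mathcal A(x,\nabla v)\in L^2(\Omega_k)$. In a $C^2$ domain, this and \eqref{eq:unif} imply $v\in W^{2,2}$, by Nirenberg's method of difference quotients \cite{Nir}, \cite[Ch.~4]{LU}. We recall the argument; its constants depend on $k$ and are not used later.

Conditions \eqref{eq:unif} are preserved by $C^2$ changes of variables, so near a boundary point we may assume that the domain is $\{x_N>0\}$. Let $\Delta_i^\tau$ be the difference quotient in $x_i$, and let $\psi$ be a cut-off function. For $i<N$, the test function $\Delta_i^{-\tau}(\psi^2\Delta_i^\tau v)$ and \eqref{eq:unif} give $\|\psi\Delta_i^\tau\nabla v\|_2\le C(\|g\|_2+\|\nabla v\|_2)$. In the interior this works for all $i$. Thus $D_i\nabla v$ and $D_i[\mathcal A(x,\nabla v)]$ are locally in $L^2$ up to the boundary for $i<N$. By the equation, so is $D_N[\mathcal A^N(x,\nabla v)]$. Applying the monotonicity in \eqref{eq:unif} to vectors which differ only in the last entry, we get
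\[
\lambda|\Delta_N^\tau D_Nv|\le\left|\Delta_N^\tau[\mathcal A^N(x,\nabla v)]\right|+\lambda^{-1}\Big(\sum_{i<N}|\Delta_N^\tau D_iv|+|\nabla v|\Big).
\]
Hence $D^2_{NN}v\in L^2$ as well.
\end{proof}

\section{Inequalities for the flux}\label{sec:flux}

\subsection{An interpolation inequality}

\begin{lemma}\label{le:interp}
There is $\eta=\eta(N,p^\pm)>0$ with the following property. Let $D$ be $\Omega$ or one of its approximating domains, let $v\in W_0^{1,\rho}(D)$ with $\|v\|_{2,D}\le M$, and suppose that $V=\F_k(z,\nabla v)\in W^{1,2}(D)^N$ for some $k\le\infty$. Then, for every $\delta>0$,
\begin{equation}\label{eq:interp}
\int_D\left(1+|V|^2+V\cdot\nabla v\right)^{1+\eta}dx\le\delta\|V\|_{W^{1,2}(D)}^2+C_{\delta,M}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=1+|V|^2+V\cdot\nabla v$ and $G=1+\|V\|_{W^{1,2}(D)}$. By \eqref{eq:green}, $\int_DV\cdot\nabla v\,dx\le C_MG$. Hence \eqref{eq:point} and \eqref{eq:sob} give
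\[
\|V\|_{\alpha,D}\le C_MG^{1/\alpha},\qquad\|V\|_{\ell,D}\le CG.
\]
Since $\alpha\le2<\ell$, H\"older's inequality gives $\|V\|_{2,D}\le\|V\|_{\alpha,D}^\vartheta\|V\|_{\ell,D}^{1-\vartheta}$ for some $\vartheta\in(0,1]$. Therefore
\[
\int_DX\,dx\le C_MG^\kappa,\qquad\kappa=2-\frac{2\vartheta}{\alpha'}\in[1,2).
\]
Also $X\le3(1+|V|^\beta)$ by \eqref{eq:point}, so $\int_DX^{\ell/\beta}dx\le CG^\ell$. By H\"older's inequality again,
\[
\int_DX^{1+\tau(\ell/\beta-1)}dx\le C_MG^{(1-\tau)\kappa+\tau\ell}\qquad\text{for }0<\tau<1.
\]
Fix $\tau$ so small that the exponent of $G$ is less than $2$, set $\eta=\tau(\ell/\beta-1)$, and apply Young's inequality.
\end{proof}

From now on $\eta$ denotes this number.

\subsection{The second-order inequality}

\begin{lemma}\label{le:second}
Let $k<\infty$, $v\in W^{2,2}(\Omega_k)\cap W_0^{1,2}(\Omega_k)$ and $\|v\|_{2,\Omega_k}\le M$. Then $V=\F_k(z,\nabla v)\in W^{1,2}(\Omega_k)^N$ and
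\[
\|V\|_{W^{1,2}(\Omega_k)}\le C_M\left(1+\|\dv V\|_{2,\Omega_k}\right).
\]
\end{lemma}

\begin{proof}
The function $m=m_k(|\nabla v|)$ belongs to $W^{1,2}$ and takes values in $[1/k,k]$. Its gradient is $\chi\,D^2v\,\nabla v/|\nabla v|$. Hence $V=m^{p-2}\nabla v$ belongs to $W^{1,2}$, and
\[
DV=B+R,\qquad B=P\,D^2v,\qquad R=(\ln m)\,V\otimes\nabla p,
\]
where $P$ is \eqref{eq:P} at $\xi=\nabla v$. The trace of $\nabla v$ is normal to $\partial\Omega_k$, and therefore so is that of $V$.

We bound $\tr(B^2)$ from below as in \cite[Section 3.1]{GM}. At a given point, choose an orthonormal basis in which $P=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$, and let $S_{ij}=S_{ji}$ be the entries of $D^2v$ in this basis. Then
\[
\tr(B^2)=\sum_{i,j}\lambda_i\lambda_jS_{ij}^2\ge\frac1\Lambda\sum_{i,j}\lambda_i^2S_{ij}^2=\frac1\Lambda|B|^2.
\]
Consequently,
\begin{equation}\label{eq:trace}
\tr\left((DV)^2\right)\ge\frac1\Lambda|B|^2-2|B||R|-|R|^2\ge\frac1{4\Lambda}|DV|^2-C|V|^2\ln^2m.
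\end{equation}
Now integrate and use \eqref{eq:gris}. If $\Omega$ is convex, then $H\ge0$ and the boundary term can be dropped. Otherwise $\Omega_k=\Omega$, $H$ is bounded, and the boundary term is absorbed by the trace inequality \cite[Theorem 1.5.1.10]{Gr}
\[
\int_{\partial\Omega}|V|^2dS\le\delta\|DV\|_{2,\Omega}^2+C_\delta\|V\|_{2,\Omega}^2,\qquad\delta>0.
\]
In both cases, \eqref{eq:trace} and \eqref{eq:log} yield
\[
\|V\|_{W^{1,2}(\Omega_k)}^2\le C\|\dv V\|_{2,\Omega_k}^2+C\int_{\Omega_k}(1+|V|^2)^{1+\eta}dx.
\]
Lemma \ref{le:interp} with a small $\delta$ absorbs the last integral.
\end{proof}

\subsection{The stationary problem}
The next lemma serves for both of our passages to the limit.

\begin{lemma}\label{le:compact}
Let $\tau_n\to t$ and $k_n\to\infty$, the value $k_n=\infty$ being allowed. Suppose that $v_n\rightharpoonup v$ in $W^{1,\rho}(\Omega)$, and that $V_n=\F_{k_n}((x,\tau_n),\nabla v_n)$ is bounded in $W^{1,2}(\Omega)^N$. Then $\nabla v_n\to\nabla v$ in $L^1(\Omega)^N$ and $V_n\rightharpoonup\F((x,t),\nabla v)$ in $W^{1,2}(\Omega)^N$.
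\end{lemma}

\begin{proof}
It suffices to find, within any subsequence, a further one with these properties. By Rellich's theorem we may thus assume that $V_n\to W$ weakly in $W^{1,2}$ and a.e. At a point $x$ of convergence, $\nabla v_n(x)$ is bounded, because $|\nabla v_n|^\rho\le1+|V_n||\nabla v_n|$. Each of its limit points $\xi$ solves $\F((x,t),\xi)=W(x)$, and this equation has only one solution. So $\nabla v_n$ converges a.e. Being bounded in $L^\rho$, it converges in $L^1$ by Vitali's theorem. The limit must be $\nabla v$, and hence $W=\F((x,t),\nabla v)$.
\end{proof}

\begin{proposition}\label{pro:stat}
For all $t\in[0,T]$, $h>0$ and $b\in L^2(\Omega)$ there is $v\in W_0^{1,\rho}(\Omega)$ such that
\[
V=\F((x,t),\nabla v)\in W^{1,2}(\Omega)^N,\qquad v-h\dv V=b.
\]
If $\|v\|_{2,\Omega}\le M$, then for every $\delta>0$
\begin{gather}
\|V\|_{W^{1,2}(\Omega)}\le C_M\left(1+\|\dv V\|_{2,\Omega}\right),\label{eq:stat1}\\
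\int_\Omega(1+|\nabla v|)^{\max\{p,\,2(p-1)\}+\eta}\,dx\le\delta\|\dv V\|_{2,\Omega}^2+C_{\delta,M}.\label{eq:stat2}
\end{gather}
The constants do not depend on $t$, $h$ or $b$.
\end{proposition}

\begin{proof}
Extend $b$ by zero. Let $v_k$ be given by Lemma \ref{le:reg} and extended by zero, and put $V_k=\F_k(z,\nabla v_k)$. Testing the equation with $v_k$ gives
\[
\|v_k\|_{2,\Omega_k}^2+h\int_{\Omega_k}V_k\cdot\nabla v_k\,dx\le\|b\|_{2,\Omega}\|v_k\|_{2,\Omega_k}.
\]
By \eqref{eq:point}, the $v_k$ are bounded in $W^{1,\rho}(\R^N)$, and their supports lie in a fixed ball. A subsequence converges to some $v$, weakly in $W^{1,\rho}(\R^N)$ and strongly in $L^2(\R^N)$. Since $v=0$ outside $\overline\Omega$, we have $v\in W_0^{1,\rho}(\Omega)$.

Let $M\ge\|v\|_{2,\Omega}$. For large $k$, Lemma \ref{le:second} applies with $M+1$ in place of $M$, and $h\dv V_k=v_k-b$. Thus
\[
\limsup_{k\to\infty}\|V_k\|_{W^{1,2}(\Omega)}\le C_M\left(1+h^{-1}\|v-b\|_{2,\Omega}\right).
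\]
By Lemma \ref{le:compact}, $V_k\rightharpoonup V$ in $W^{1,2}(\Omega)^N$. This gives the equation and \eqref{eq:stat1}. Finally, $|V|^2=|\nabla v|^{2(p-1)}$ and $V\cdot\nabla v=|\nabla v|^p$, so \eqref{eq:stat2} follows from \eqref{eq:stat1} and Lemma \ref{le:interp} with $k=\infty$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

From here on, constants depend only on the data. Let $h=T/n$, with $n$ so large that $Lh\le\eta/2$. Put
\[
t_j=jh,\qquad p_j=p(\cdot,t_j),\qquad f_j=\frac1h\int_{t_{j-1}}^{t_j}f(\cdot,t)\,dt,
\]
so that $h\sum_j\|f_j\|_{2,\Omega}^2\le\|f\|_{2,Q_T}^2$. Starting from $u_0$ and $F_0=0$, we use Proposition \ref{pro:stat} to define $u_1,\dots,u_n\in W_0^{1,\rho}(\Omega)$ by
\begin{equation}\label{eq:scheme}
\frac{u_j-u_{j-1}}h=\dv V_j+f_j+F_{j-1},\qquad V_j=|\nabla u_j|^{p_{j-1}-2}\nabla u_j\in W^{1,2}(\Omega)^N,
\end{equation}
where $F_j=F((x,t_j),u_j,\nabla u_j)$ for $j\ge1$. The source is taken from the previous step, so no fixed point argument is required.

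To see that the recursion is well defined, set
\[
Y_j=\int_\Omega(1+|\nabla u_j|)^{\max\{p_{j-1},\,2(p_{j-1}-1)\}+\eta}\,dx,
\]
which is finite by \eqref{eq:stat2}. Condition \eqref{eq:F} and Poincar\'e's inequality with $\gamma=\max\{1,2(\sigma-1)\}$ give
\begin{equation}\label{eq:Fj}
\|F_j\|_{2,\Omega}^2\le C\int_\Omega(1+|\nabla u_j|)^\gamma dx\le CY_j.
\end{equation}
Hence $F_j\in L^2(\Omega)$, and the next step can be taken.

\begin{lemma}\label{le:first}
There is $M$, depending only on the data, such that $\|u_j\|_{2,\Omega}\le M$ for all $j$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:scheme} by $hu_j$, and use \eqref{eq:green} and Young's inequality:
\[
\tfrac12\|u_j\|_{2,\Omega}^2-\tfrac12\|u_{j-1}\|_{2,\Omega}^2+h\int_\Omega|\nabla u_j|^{p_{j-1}}dx\le h\|f_j\|_{2,\Omega}\|u_j\|_{2,\Omega}+h\int_\Omega\left(|F_{j-1}|^{\sigma'}+|u_j|^\sigma\right)dx.
\]
By \eqref{eq:F}, Poincar\'e's inequality and $\sigma<p^-$, for $j\ge1$
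\[
\int_\Omega\left(|F_j|^{\sigma'}+|u_j|^\sigma\right)dx\le C\int_\Omega(1+|\nabla u_j|)^\sigma dx\le\int_\Omega|\nabla u_j|^{p_{j-1}}dx+C.
\]
Sum over $1\le j\le J$. Since $F_0=0$, the gradient terms on the right are cancelled by those on the left, and
\[
\tfrac12\|u_J\|_{2,\Omega}^2\le\tfrac12\|u_0\|_{2,\Omega}^2+\sqrt T\,\|f\|_{2,Q_T}\max_j\|u_j\|_{2,\Omega}+CT.
\]
Take the maximum over $J$, and note that $\|u_0\|_{2,\Omega}\le C\|\nabla u_0\|_{\rho,\Omega}\le C$.
\end{proof}

\begin{lemma}\label{le:main}
The solution of \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:apriori}
\max_{0\le j\le n}\int_\Omega|\nabla u_j|^{p_j}dx+h\sum_{j=1}^n\left(\|V_j\|_{W^{1,2}(\Omega)}^2+\|F_j\|_{2,\Omega}^2+\Big\|\frac{u_j-u_{j-1}}h\Big\|_{2,\Omega}^2\right)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_j(v)=\int_\Omega p_j^{-1}|\nabla v|^{p_j}dx$ and $g_j=\dv V_j$. For $\tau>0$ and $\pi$ between $p_{j-1}(x)$ and $p_j(x)$,
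\[
\left|\frac\partial{\partial\pi}\frac{\tau^\pi}\pi\right|\le\tau^\pi(1+|\ln\tau|)\le C(1+\tau)^{p_{j-1}(x)+\eta},
\]
because $|p_j-p_{j-1}|\le Lh\le\eta/2$. Therefore
\begin{equation}\label{eq:shift}
E_j(u_j)\le E_{j-1}(u_j)+ChY_j<\infty.
\end{equation}
By the convexity of $\xi\mapsto|\xi|^{p_{j-1}}$, then by \eqref{eq:green} and \eqref{eq:scheme},
\[
\begin{split}
E_{j-1}(u_j)-E_{j-1}(u_{j-1})&\le\int_\Omega V_j\cdot\nabla(u_j-u_{j-1})\,dx=-h\int_\Omega g_j\,(g_j+f_j+F_{j-1})\,dx\\
&\le-\frac h2\|g_j\|_{2,\Omega}^2+h\|f_j\|_{2,\Omega}^2+h\|F_{j-1}\|_{2,\Omega}^2.
\end{split}
\]
Add \eqref{eq:shift}, sum over $1\le j\le J$, and use \eqref{eq:Fj} and $F_0=0$:
\[
E_J(u_J)+\frac h2\sum_{j=1}^J\|g_j\|_{2,\Omega}^2\le E_0(u_0)+\|f\|_{2,Q_T}^2+Ch\sum_{j=1}^JY_j.
\]
By Lemma \ref{le:first} and \eqref{eq:stat2}, $Y_j\le\delta\|g_j\|_{2,\Omega}^2+C_\delta$. Choosing $\delta$ small, we bound $\max_JE_J(u_J)$, $h\sum_j\|g_j\|_{2,\Omega}^2$ and $h\sum_jY_j$. The remaining terms in \eqref{eq:apriori} are then bounded by \eqref{eq:stat1}, \eqref{eq:Fj} and \eqref{eq:scheme}.
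\end{proof}

\section{Existence and regularity of strong solutions}\label{sec:limit}

We prove Theorems \ref{th:1} and \ref{th:2} together. Let $u^h,V^h,f^h,F^h$ be equal to $u_j,V_j,f_j,F_j$ for $t\in(t_{j-1},t_j]$, and put $F^h=0$ for $t\le0$. Let $\hat u^h$ be the function that is affine in $t$ on each $[t_{j-1},t_j]$ and equals $u_j$ at $t_j$. Then \eqref{eq:scheme} reads
\begin{equation}\label{eq:h}
\hat u^h_t=\dv V^h+f^h+F^h(\cdot,t-h)\quad\text{in }Q_T.
\end{equation}

\subsection{Convergence of the approximations}
By \eqref{eq:apriori}, $\hat u^h_t$ is bounded in $L^2(Q_T)$, so
\[
\|\hat u^h(t)-\hat u^h(\tau)\|_{2,\Omega}\le C|t-\tau|^{1/2},\qquad\|u^h(t)-\hat u^h(t)\|_{2,\Omega}\le Ch^{1/2}.
\]
Moreover, $\hat u^h(t)$ and $u^h(t)$ stay in a bounded subset of $W_0^{1,\rho}(\Omega)$, which is precompact in $L^2(\Omega)$. By the Arzel\`a--Ascoli theorem, along a sequence $h\to0$,
\[
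\hat u^h\to u\ \text{ in }C^0([0,T];L^2(\Omega)),\qquad\hat u^h_t\rightharpoonup u_t\ \text{ in }L^2(Q_T).
\]
In particular $u(\cdot,0)=u_0$. Also $u^h\to u$ in $L^2(Q_T)$, and $u^h(t)\rightharpoonup u(t)$ in $W_0^{1,\rho}(\Omega)$ for every $t\in(0,T]$.

\begin{lemma}\label{le:grad}
$\nabla u^h\to\nabla u$ in $L^1(Q_T)^N$.
\end{lemma}

\begin{proof}
We use a tightness argument in the spirit of \cite{RS}. The functions $e_h(t)=\|\nabla u^h(t)-\nabla u(t)\|_{1,\Omega}$ are uniformly bounded. For $A>0$ let
\[
S_h=\{t\in(0,T):\ \|V^h(t)\|_{W^{1,2}(\Omega)}\le A\}.
\]
By \eqref{eq:apriori} and Chebyshev's inequality, $|(0,T)\setminus S_h|\le C/A^2$. For a fixed $t$, apply Lemma \ref{le:compact}, with $k_n=\infty$, along those $h$ for which $t\in S_h$, if there are infinitely many. It shows that $\mathbf 1_{S_h}(t)e_h(t)\to0$ for every $t$. By dominated convergence, $\limsup_{h\to0}\int_0^Te_h\,dt\le C/A^2$, and $A$ is arbitrary.
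\end{proof}

\subsection{Proof of Theorems \ref{th:1} and \ref{th:2}}
Passing to a subsequence, we have $u^h\to u$ and $\nabla u^h\to\nabla u$ a.e.\ in $Q_T$. By the continuity of $\F$ and $F$,
\[
V^h\to V:=\F(z,\nabla u),\qquad F^h\to F(z,u,\nabla u)\qquad\text{a.e.\ in }Q_T.
\]
By \eqref{eq:apriori}, these limits also hold weakly in $L^2(0,T;W^{1,2}(\Omega))^N$ and in $L^2(Q_T)$, respectively. Hence
\begin{equation}\label{eq:V}
\int_0^T\|V\|_{W^{1,2}(\Omega)}^2dt\le C.
\end{equation}
Estimate \eqref{eq:energy} follows from Lemmas \ref{le:first} and \ref{le:main}, by Fatou's lemma for a.e.\ $t$ and by the weak lower semicontinuity of the norm.

Translations are continuous in $L^2$, so $F^h(\cdot,t-h)$ has the same weak limit as $F^h$. Also $f^h\to f$ in $L^2(Q_T)$. Letting $h\to0$ in \eqref{eq:h}, we obtain
\[
u_t=\dv V+f+F(z,u,\nabla u)\qquad\text{in }L^2(Q_T).
\]
If $\phi\in\mathbf W_{p(\cdot)}(Q_T)$, then $\phi(\cdot,t)\in W_0^{1,\rho}(\Omega)$ for a.e.\ $t$. Multiplying by $\phi$ and using \eqref{eq:green} gives \eqref{eq:def}. Thus $u$ is a strong solution, and \eqref{eq:V} is the assertion of Theorem \ref{th:2}.

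It remains to prove \eqref{eq:higher}. For $\theta\in(0,1)$ with $\theta\le\frac2N$, we have $W^{1,2}(\Omega)\subset L^{2/(1-\theta)}(\Omega)$. By H\"older's inequality and \eqref{eq:energy}, for a.e.\ $t$,
\[
\int_\Omega|\nabla u|^{2(p-1)+\theta p}dx=\int_\Omega|V|^2\left(|\nabla u|^p\right)^\theta dx\le\|V\|_{\frac2{1-\theta},\Omega}^2\left(\int_\Omega|\nabla u|^pdx\right)^\theta\le C_\theta\|V\|_{W^{1,2}(\Omega)}^2.
\]
Integrate in $t$ and use \eqref{eq:V}. \qed

\begin{remark}
The conclusions do not depend on how the solution was constructed. Let $w$ be any strong solution with $|\nabla w|^{2(p(z)-1)}\in L^1(Q_T)$, for instance the one built in \cite{AS24}. As in \eqref{eq:Fj}, $\tilde f=f+F(z,w,\nabla w)\in L^2(Q_T)$. Let $u$ be the solution given by Theorem \ref{th:1} for the free term $\tilde f$, the source $0$ and the same $u_0$. Subtract the identities \eqref{eq:def} for $u$ and $w$ with $\phi=(u-w)\mathbf 1_{(0,t)}$. The monotonicity of $\F$ gives $\|u(t)-w(t)\|_{2,\Omega}^2\le0$. So $w=u$ satisfies \eqref{eq:energy}, \eqref{eq:higher} and \eqref{eq:V}, with $\|\tilde f\|_{2,Q_T}$ in place of $\|f\|_{2,Q_T}$ among the data.
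\end{remark}

\end{document}
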